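\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Val}{\mathsf{Val}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title{Zariski closures of indexed languages and\\ the decidable counting properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indexed languages are the word languages of second-order recursion schemes. Ciobanu and Zetzsche showed that one can decide whether the letter counts of all words in such a language satisfy a linear equation. They asked whether the same holds for polynomial equations.

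Our main result is that one can even compute \emph{all} polynomial equations satisfied by the Parikh image of an indexed language, that is, its Zariski closure. A given equation can be checked in doubly exponential time.

We give two applications. The first determines exactly which Presburger-definable counting properties are decidable for indexed languages: they are the finite unions of slices. The second, which uses the recent undecidability of word equations with length equalities, determines exactly which Presburger-definable length constraints keep word equations decidable.
\end{abstract}

\section{Introduction}
Aho's indexed grammars~\cite{Aho} extend context-free grammars by attaching a stack to every nonterminal. They generate the word languages of second-order recursion schemes~\cite{AMO}, and thus describe traces of recursive programs that pass procedures as arguments. For recursion schemes of any order, one can verify all regular properties~\cite{Ong}, and also unboundedness properties~\cite{CPSW}.

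\paragraph{Counting properties.}
Much less is known about properties that compare numbers of letters. Kobayashi~\cite{Kob13} posed the challenge of identifying non-regular properties, counting properties in particular, with a decidable model checking problem. The early answers were negative. For an indexed language $L$, one cannot decide whether $|w|_a\ne|w|_b$ for all $w\in L$~\cite{Zet}, nor whether $L$ is included in the Dyck language~\cite{UM,Kob19}.

A positive answer came from Ciobanu and Zetzsche~\cite{CZ}. A set of vectors over $\N$ is a \emph{slice}~\cite{ES} if together with $u$, $u+v$, and $u+w$, where $v,w\ge0$, it contains $u+v+w$. They compute the least slice containing the Parikh image $\Psi(L)$, and deduce that linear equations such as $|w|_a=|w|_b$ can be verified.

So ``equal'' is decidable and ``different'' is not, and one would like to know where the border lies. Slice closures do not settle even the property ``$|w|_a=|w|_b$ or $|w|_a=|w|_c$'', because a union of slices need not be a slice.

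\paragraph{Polynomial invariants.}
The last question in~\cite{CZ} is whether polynomial equations can be verified. The model for this question is the theory of affine programs. There, one can compute all affine invariants~\cite{Karr} and all polynomial invariants up to a given degree~\cite{MS}. By a theorem of Hrushovski, Ouaknine, Pouly, and Worrell~\cite{HOPW}, one can even compute all polynomial invariants at once, that is, the \emph{Zariski closure} of the reachable states. For indexed languages there was reason for doubt: the Zariski closure of their image under a morphism into matrices is not computable~\cite{ANSW}.

\subsection*{Contribution}
We answer the question of Ciobanu and Zetzsche in its strongest form.

\begin{theorem}\label{main}
Given an indexed language $L$, one can compute the Zariski closure of $\Psi(L)$.
\end{theorem}

The output is a finite generating set of the ideal of all polynomials vanishing on $\Psi(L)$. No degree bound has to be supplied. For instance, one can decide whether $|w|_a-|w|_b$ is bounded on $L$, since this means that some nonzero univariate polynomial vanishes on these differences. Slice closures do not contain this information: they coincide for $(ab)^*\{\varepsilon,a\}$ and $(ab)^*a^*$.

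For a given equation, we also obtain a complexity bound. The algorithm of~\cite{CZ} provides none, even in the linear case.

\begin{theorem}\label{check}
Given an indexed language $L$ and a polynomial $q$, with exponents in unary, one can decide in doubly exponential time whether $q$ vanishes on $\Psi(L)$.
\end{theorem}

Polynomial equations turn out to be what is needed to locate the border of decidability. The next result resolves Kobayashi's challenge at order two for all counting properties expressible in Presburger arithmetic.

\begin{theorem}\label{dichotomy}
Fix a semilinear set $K\subseteq\N^k$. The problem whether a given indexed language $L$ satisfies $\Psi(L)\subseteq K$ is decidable if and only if $K$ is a finite union of slices. This condition on $K$ is itself decidable.
\end{theorem}

\subsection*{Word equations with counting constraints}
Solution sets of word equations with rational constraints are indexed languages~\cite{CDE}. Using this, Ciobanu and Zetzsche decide whether there is a solution on which a given counting function is nonzero. Theorem~\ref{main} yields all polynomial relations among counting functions on the solution set (Corollary~\ref{counting}).

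In the other direction, word equations with length equalities have just been shown undecidable~\cite{Len}. This raises the question of which length constraints remain usable. For $C\subseteq\N^k$, a \emph{$C$-constraint} requires $(|X_1|,\dots,|X_k|)\in C$ for some variables $X_1,\dots,X_k$.

\begin{theorem}\label{wordeq}
Fix a semilinear set $C\subseteq\N^k$. Satisfiability of systems of word equations with rational constraints and $C$-constraints is decidable if and only if $\N^k\setminus C$ is a finite union of slices.
\end{theorem}

The ``only if'' part is the one place where we use the preprint~\cite{Len}.

\subsection*{Key ingredients}
The saturation procedure of~\cite{CZ} does not carry over. Ascending chains of varieties need not become stationary. Moreover, as shown in~\cite{CZ}, the Zariski closure of a set of sentential forms can lose all information about its terminal words.

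\paragraph{Bounded width.}
An index pushed once may be popped in arbitrarily many branches of a derivation. These branches share a stack, but make independent choices. The \emph{width} of a derivation measures how many different results they produce. Our main step is that derivations of some bounded width are already Zariski dense (Proposition~\ref{dense}). Roughly speaking, a choice that is made rarely costs little width, while a choice that is made very often contributes a whole line to the closure. A dimension argument finds a threshold at which nothing in between matters.

\paragraph{From words to trees.}
For bounded width, a variant of Fischer's translation into macro grammars~\cite{Fischer} describes the Parikh vectors as values of terms over multi-affine maps. To compute their closure, we lift the theorem of~\cite{HOPW} from products of matrices to such terms. Here, the use of exterior powers and of factors of constant rank follows~\cite{HOPW,ANSW}. The linearization behind Theorem~\ref{check} is that of M\"uller-Olm and Seidl~\cite{MS}.

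\subsection*{Organization}
Section~\ref{sec:basic} collects definitions. Section~\ref{sec:closure} proves Theorems~\ref{main} and~\ref{check}. Theorem~\ref{dichotomy} is proved in Section~\ref{sec:dichotomy}, and Section~\ref{sec:wordeq} treats word equations.

\section{Basic notions: Zariski closures and indexed grammars}\label{sec:basic}

\paragraph{Notation.}
We write $[m]=\{1,\dots,m\}$. For an alphabet $T$ with $k\ge1$ letters, $\Psi(w)\in\N^T=\N^k$ is the vector of letter counts of $w\in T^*$.

\paragraph{Semilinear sets.}
A \emph{linear set} is a set $b+\N p_1+\dots+\N p_r$ with $b,p_i\in\N^k$. The $p_i$ are its \emph{periods}. Finite unions of linear sets are \emph{semilinear}. These are, effectively, the sets definable in Presburger arithmetic~\cite{GS}, and hence by Boolean combinations of linear inequalities and congruences.

A subset of $\N^k$ is \emph{recognizable} if it is a finite union of products of sets $a+b\N$ with $a,b\in\N$. Recognizable sets form a Boolean algebra, and their preimages under $\Psi$ are regular. A map $x\mapsto b+Mx$ is \emph{$\N$-affine} if $b$ and $M$ have entries in $\N$. Preimages of slices under such maps are slices.

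\paragraph{Zariski closures.}
The \emph{Zariski closure} $\overline X$ of $X\subseteq\Q^n$ is the set of common zeros of all polynomials that vanish on $X$. \emph{Computing} $\overline X$ means computing generators of the ideal of these polynomials. From $\overline X$ and $\overline Y$, Gr\"obner basis methods compute the closures of $X\cup Y$, of $X\times Y$, and of any polynomial image of $X$, and they decide $\overline X\subseteq\overline Y$~\cite{CLO}. For $F\subseteq\Q^{n\times n}$, let $M(F)\subseteq\Q^{n\times n}$ be the closure of the monoid generated by $F$. It is again a monoid.

\begin{theorem}[Hrushovski, Ouaknine, Pouly, Worrell~\cite{HOPW}]\label{hopw}
Given a finite set $F\subseteq\Q^{n\times n}$, one can compute $M(F)$.
\end{theorem}

\paragraph{Indexed languages.}
An \emph{indexed grammar} $G$ has finite sets $N$, $T$, $I$ of nonterminals, terminals, and indices, a start symbol $S\in N$, and productions of the forms
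\[ A\to Bf,\qquad Af\to B,\qquad A\to BC,\qquad A\to u, \]
where $A,B,C\in N$, $f\in I$, and $u\in T^*$. We call them \emph{push}, \emph{pop}, \emph{binary}, and \emph{terminal} productions. Each nonterminal carries a stack $\sigma\in I^*$, with the top on the left. The productions rewrite, respectively,
\[ A\sigma\Rightarrow Bf\sigma,\qquad Af\sigma\Rightarrow B\sigma,\qquad A\sigma\Rightarrow B\sigma\,C\sigma,\qquad A\sigma\Rightarrow u. \]
The generated language is $L(G)=\{w\in T^*\mid S\Rightarrow^*w\}$. A derivation stays valid if an index is added at the bottom of all stacks. Indexed languages are always given by grammars. Grammars in the format of~\cite{CZ} can be brought into the above form in polynomial time.

In a \emph{derivation tree}, every node is labeled by a nonterminal with its stack and by the production applied to it. The root is labeled $S$, and the leaves are the nodes with terminal productions. The \emph{vector} $\Psi(v)$ of a node $v$ is the Parikh image of the word derived below $v$. The vector $\Psi(t)$ of a tree $t$ is that of its root.

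\section{Zariski closures of indexed languages}\label{sec:closure}
Throughout this section, $G$ is an indexed grammar with $k$ terminals, and $L=L(G)$.

\subsection{Derivations of bounded width}
Consider a derivation tree. The \emph{owner} of a node with nonempty stack is the node at which its topmost index was pushed. An \emph{exit} of a push node $p$ is a child of a pop node owned by $p$. Thus the exits of $p$ are the nodes at which the index pushed at $p$ has just been removed. They have the same stack as $p$, and the same owner, if any.

The tree has \emph{width at most $m$} if for every push node $p$ and every $C\in N$, the exits of $p$ with nonterminal $C$ have at most $m$ different vectors. Let $\Psi_m(G)$ be the set of vectors of such trees. The sets $\Psi_m(G)$ form an ascending chain with union $\Psi(L)$.

\begin{example}
Take the productions
\begin{gather*}
S\to A\bot,\qquad A\to Af,\qquad A\to BB,\qquad Bf\to D,\qquad D\to BB,\\
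B\bot\to C,\qquad C\to a,\qquad C\to b.
\end{gather*}
They generate the words over $\{a,b\}$ of length $2^n$ with $n\ge1$. All $C$-nodes are exits of the root, so in a tree of width $1$ they all produce the same letter. Hence $\overline{\Psi_1(G)}$ is the union of the two axes, whereas $\overline{\Psi(L)}=\Q^2$.
\end{example}

\paragraph{Multi-affine systems.}
A \emph{multi-affine system} has finitely many \emph{sorts} $s$, each with a space $\Q^{n_s}$, and finitely many \emph{rules}. A rule is a map $\Q^{n_{s_1}}\times\dots\times\Q^{n_{s_r}}\to\Q^{n_s}$, for specified sorts $s_1,\dots,s_r,s$, that is affine in each argument when the others are fixed. Rules with $r=0$ are constants. The sets $\Val(s)\subseteq\Q^{n_s}$ are the least sets closed under the rules.

\begin{lemma}\label{system}
Given $G$ and $m\ge1$, one can construct a multi-affine system with a sort whose value set $V_m$ satisfies $\Psi_m(G)\subseteq V_m\subseteq\Psi(L)$.
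\end{lemma}
\begin{proof}
The sorts are the triples $(A,f,Y)$ with $A\in N$, $f\in I\cup\{\varepsilon\}$, and $Y\subseteq N$, where $Y=\emptyset$ if $f=\varepsilon$. Vectors of this sort have coordinates $T\cup(Y\times[m])$. The rules with result sort $(A,f,Y)$ are the following.
\begin{enumerate}
\item For $A\to u$, the constant $\Psi(u)$.
\item For a pop production $Af\to B$ with $B\in Y$, and for $j\in[m]$, the unit vector at $(B,j)$.
\item For $A\to BC$, the sum of arguments of sorts $(B,f,Y)$ and $(C,f,Y)$.
\item For $A\to Bg$ and $Y'\subseteq N$, the map
\[ x|_T+\sum_{(C,j)\in Y'\times[m]}x(C,j)\cdot y_{C,j}, \]
with an argument $x$ of sort $(B,g,Y')$ and arguments $y_{C,j}$ of sort $(C,f,Y)$.
\end{enumerate}
Let $V_m=\Val(S,\varepsilon,\emptyset)$.

For every $x\in\Val(A,f,Y)$ there is a derivation $Af\Rightarrow^*\alpha$, where $\alpha\in(T\cup Y)^*$ contains each $a\in T$ exactly $x(a)$ times and each $C\in Y$ exactly $\sum_jx(C,j)$ times. This follows by induction. For rule~4, add $f$ below all stacks in the derivation from $Bg$, and continue $x(C,j)$ of the resulting occurrences of $Cf$ with the derivation for $y_{C,j}$. Hence $V_m\subseteq\Psi(L)$.

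Now take a tree of width at most $m$. For a push node $p$, let $Y_p$ be the set of nonterminals of its exits. For each $C\in Y_p$, choose exits $p_{C,1},\dots,p_{C,m}$ with nonterminal $C$, possibly with repetitions, that exhibit all vectors of such exits. Give a node labeled $Af\sigma$ with owner $p$ the sort $(A,f,Y_p)$, and a node labeled $A$ the sort $(A,\varepsilon,\emptyset)$. We claim that each node $v$ has a value $x_v$ of its sort with
\[ \Psi(v)=x_v|_T+\sum_{(C,j)}x_v(C,j)\cdot\Psi(p_{C,j}), \]
where $p$ is the owner of $v$, and the sum is empty if there is none.

We argue from the leaves upwards. At terminal, pop, and binary nodes, use rules 1, 2, and 3. At a push node $v$, the child is owned by $v$, and the nodes $v_{C,j}$ are proper descendants with the same owner as $v$. Apply rule~4 with $Y'=Y_v$ to their values. At the root, the claim gives $\Psi_m(G)\subseteq V_m$.
\end{proof}

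The two theorems rest on three propositions.

\begin{proposition}\label{degree}
A polynomial of degree at most $\delta$ that vanishes on $\Psi_{\delta+1}(G)$ vanishes on $\Psi(L)$.
\end{proposition}

\begin{proposition}\label{dense}
There is an $m$ with $\overline{\Psi_m(G)}=\overline{\Psi(L)}$.
\end{proposition}

\begin{proposition}\label{multi}
Given a multi-affine system and a sort $s$, one can compute $\overline{\Val(s)}$.
\end{proposition}

Proposition~\ref{dense} does not follow from Proposition~\ref{degree}, since the degree of the equations of $\Psi_m(G)$ might grow with $m$. We first derive the theorems, and then prove the propositions.

\begin{proof}[Proof of Theorem~\ref{check}]
Let $\delta\ge1$ bound the degree of $q$. By Proposition~\ref{degree} and Lemma~\ref{system}, it suffices to test whether $q$ vanishes on $V_{\delta+1}$.

Let $\nu(x)$ be the vector of all monomials of degree at most $\delta$ in the entries of $x$. For a rule $\varphi$, each entry of $\nu(\varphi(x_1,\dots,x_r))$ has degree at most $\delta$ in each $x_i$. It is therefore a multilinear function of $\nu(x_1),\dots,\nu(x_r)$. We maintain sets $B_s\subseteq\Val(s)$, initially empty. Whenever a rule, applied to members of these sets, yields an $x$ of sort $s$ with $\nu(x)$ outside the span of $\nu(B_s)$, we add $x$ to $B_s$. When this is no longer possible, multilinearity shows by induction that $\nu(B_s)$ spans $\nu(\Val(s))$. As $q(x)$ is linear in $\nu(x)$, it remains to evaluate $q$ on $B_{(S,\varepsilon,\emptyset)}$.

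The system has exponentially many sorts and rules, and its dimensions and arities are polynomial. The vectors $\nu(x)$ have exponential length. So there are exponentially many additions, each found among exponentially many candidates. The rules have total degree at most two, so an addition at most doubles the maximal bit length, up to a polynomial summand. All numbers thus have doubly exponentially many bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $m=1,2,\dots$, compute generators for the ideal of $V_m$ by Proposition~\ref{multi}. Test by Theorem~\ref{check} whether they all vanish on $\Psi(L)$, and if so, output them. In that case $V_m\subseteq\Psi(L)\subseteq\overline{V_m}$, so the output is correct. The test succeeds for the $m$ of Proposition~\ref{dense}.
\end{proof}

\subsection{Reduction to acyclic grammars}
An \emph{acyclic grammar} $H$ is a context-free grammar with productions $X\to X_1\cdots X_r$ and $X\to u$, where $r\ge1$ and $u\in T^*$, in which every nonterminal has a production and none is recursive. To distinguish them from those of $G$, we call its nonterminals \emph{symbols}. A symbol occurs at most once on any path of a tree of $H$.

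Such a tree has \emph{width at most $m$} if for every symbol $X$, the nodes labeled $X$ have at most $m$ different vectors. We write $\Psi(H)$ for the set of vectors of trees rooted in the start symbol, and $\Psi_m(H)$ for those of width at most $m$.

\begin{lemma}\label{acyclic}
For every $x\in\Psi(L)$, there is an acyclic grammar $H$ with $x\in\Psi(H)$ and $\Psi_m(H)\subseteq\Psi_m(G)$ for all $m$.
\end{lemma}
\begin{proof}
Let $t$ be a derivation tree with vector $x$. Call two nodes equivalent if they are equal, or if they are exits of the same push node and have the same nonterminal. The symbols of $H$ are the equivalence classes, and the class of the root is the start symbol. Each node $v$ contributes a production that rewrites the class of $v$ to the classes of its children, or to its terminal word if $v$ is a leaf. Then $t$ is a tree of $H$.

Annotate each index in $t$ with the node at which it was pushed. Equivalent nodes have the same nonterminal and the same annotated stack. So every tree $t'$ of $H$ is a derivation tree of $G$ with consistently annotated stacks. Suppose a push node $p'$ of $t'$ uses the production contributed by $p$. Then it pushes an index annotated $p$, and so the symbol of each exit of $p'$ is a class of exits of $p$. Hence the exits of $p'$ with a given nonterminal all carry the same symbol. This gives $\Psi_m(H)\subseteq\Psi_m(G)$.

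It remains to exclude recursion. Write $|v|$ for the depth of a node $v$ of $t$. Put $\eta(v)=|p|+\frac12$ if $v$ is an exit of $p$, and $\eta(v)=|v|$ if $v$ is not an exit. In both cases $\eta(v)\le|v|$. If the stack of $v$ is annotated $p_1,\dots,p_h$ from bottom to top, let
\[ \kappa(v)=(|p_1|,\dots,|p_h|,\eta(v)). \]
This depends only on the class of $v$. When we pass from $v$ to a child, a binary production replaces the last entry by $|v|+1$. A push replaces it by the two entries $|v|,|v|+1$. A pop replaces the last two entries by $|p_h|+\frac12$. Each time, $\kappa$ increases strictly in the lexicographic order, in which a sequence precedes its extensions.
\end{proof}

\paragraph{Offsets.}
In an acyclic grammar, fix a \emph{default} production for each symbol. Using only these, we obtain a \emph{default tree} for each symbol $X$, with vector $d(X)$. The \emph{offset} of $X\to X_1\cdots X_r$ is $d(X_1)+\dots+d(X_r)-d(X)$, and that of $X\to u$ is $\Psi(u)-d(X)$. Default productions have offset zero. Let $o_v$ be the offset of the production at a node $v$. By telescoping, every tree $t$ with root symbol $X$ satisfies
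\begin{equation}\label{telescope}
\Psi(t)=d(X)+\sum_{v\in t}o_v.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{degree}]
By Lemma~\ref{acyclic}, it suffices to treat an acyclic grammar $H$. Let $q$ have degree at most $\delta$ and vanish on $\Psi_{\delta+1}(H)$. Let $t$ be a tree rooted in the start symbol $X$. For a set $J$ of nodes closed under ancestors, let $t_J$ be the tree that agrees with $t$ on $J$ and continues with default productions. By~\eqref{telescope}, $\Psi(t_J)=d(X)+\sum_{v\in J}o_v$.

Thus $q(\Psi(t_J))$ is a polynomial of degree at most $\delta$ in the indicators of the conditions $v\in J$. Call a set \emph{thin} if it is a union of at most $\delta$ paths starting at the root. A product of at most $\delta$ of these indicators is the indicator of $J'\subseteq J$ for a thin set $J'$. So there are constants $c_{J'}$, independent of $J$, with
\[ q(\Psi(t_J))=\sum_{J'\subseteq J\text{ thin}}c_{J'}. \]
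If $J$ is thin, then $t_J$ has width at most $\delta+1$, and the left side is zero. By induction on $|J|$, all $c_J$ are zero. Taking for $J$ the set of all nodes gives $q(\Psi(t))=0$.
\end{proof}

\subsection{Bounded width is dense}
The next lemma is the heart of the proof. Its bound does not depend on the acyclic grammar.

\begin{lemma}\label{uniform}
For every function $g\colon\N\to\N_{\ge1}$, there is a number $m^*$, depending only on $g$ and $k$, with the following property. For every acyclic grammar $H$ and every $x\in\Psi(H)$, there is an $m\le m^*$ such that each polynomial of degree at most $g(m)$ that vanishes on $\Psi_m(H)$ vanishes at $x$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{dense}]
By Hilbert's Basis Theorem, we can choose $g$ so that the ideal of $\Psi_m(G)$ has generators of degree at most $g(m)$. Let $x\in\Psi(L)$. Take $H$ from Lemma~\ref{acyclic} and $m\le m^*$ from Lemma~\ref{uniform}. The generators vanish on $\Psi_m(H)\subseteq\Psi_m(G)$, and hence at $x$. So $x\in\overline{\Psi_m(G)}\subseteq\overline{\Psi_{m^*}(G)}$.
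\end{proof}

\begin{proof}[Proof of Lemma~\ref{uniform}]
Define
\[ D_0=1,\qquad m_i=D_i+8k,\qquad D_{i+1}=D_i+k\,(g(m_i)+2), \]
and let $m^*=m_k$. Let $t$ be a tree of $H$ with vector $x$.

\emph{Step 1: Choosing a threshold.}
Consider the symbols that occur at least $D_i$ times in $t$, together with all symbols reachable from them. Let $W_i\subseteq\Q^k$ be the span of the offsets of all their productions. Since $W_0\supseteq\dots\supseteq W_{k+1}$, there is an $i\le k$ with $W_i=W_{i+1}$. Put $W=W_i$, $D=D_i$, $m=m_i$, and $\delta=g(m)$. Call a symbol \emph{frequent} if it occurs at least $D$ times in $t$, and \emph{rare} otherwise.

As $W=W_{i+1}$, it has a basis $e_1,\dots,e_r$, where $e_j$ is the offset of a production of a symbol $X_j'$ that is reachable from a symbol $X_j$ with at least $k(\delta+2)$ occurrences in $t$. The $X_j$ can be taken frequent, and they need not be distinct. We will find $y\in x+W$ with
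\begin{equation}\label{grid}
y+n_1e_1+\dots+n_re_r\in\Psi_m(H)\qquad\text{for all }n_1,\dots,n_r\in\{0,\dots,\delta\}.
\end{equation}
This suffices, because a polynomial of degree at most $\delta$ that vanishes on this grid vanishes on all of $y+W$.

If $r=0$, replace the subtree at each topmost node with a frequent symbol by the default tree. The result has width at most $D$, and its vector is $x$ by~\eqref{telescope}. So assume $r\ge1$.

Let $\alpha_j$ be a tree with root $X_j$ that follows a path to a node labeled $X_j'$, and uses default productions at that node and off the path. Let $\beta_j$ be defined in the same way, except that this node uses the production with offset $e_j$. Both trees have width at most $2$, and $\Psi(\beta_j)=\Psi(\alpha_j)+e_j$.

\emph{Step 2: Separating the directions.}
We divide the leaves of $t$ into $r$ intervals, one for each $j$, such that at least $\delta$ occurrences of $X_j$ have all their leaves in the interval of $j$. We use the moving-knife procedure from fair division~\cite{DS}. Extend the current interval to the right until it contains $\delta$ occurrences of $X_j$ for some $j$ not yet served. Give it to $j$ and start a new interval.

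Different occurrences of a symbol have disjoint sets of leaves. So while $j$ waits, at most $\delta+1$ occurrences of $X_j$ end in each interval, and at most one more reaches into the next interval from the left. As $k(\delta+2)-(r-1)(\delta+1)-1\ge\delta$, every $j$ is served. Extend the last interval to the last leaf.

Call a node \emph{split} if its leaves meet several intervals. The split nodes lie on at most $r-1$ paths. Let $J$ be the set of nodes $v$ such that $v$ and each of its ancestors is split or has a rare symbol. Each symbol occurs at most $D+k$ times in $J$. Call the topmost nodes outside $J$ \emph{frontier} nodes. Each of them has a frequent symbol and lies within one interval. Each occurrence of $X_j$ within the interval of $j$ is at or below a frontier node of that interval.

\emph{Step 3: Rebuilding the tree.}
For a symbol $X$, consider the partial trees with root $X$ in which exactly the nodes labeled $X_j$ are left unexpanded. We call these nodes \emph{holes}. Let $\mu_j(X)$ be such a tree with as many holes as possible. By choosing an optimal production for each symbol, from the bottom up, we arrange that each subtree of $\mu_j(X)$ with root $X'$ equals $\mu_j(X')$.

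In $t$, replace the subtree at each frontier node by $\mu_j(X)$, where $X$ is its symbol and $j$ is its interval. By maximality, this creates at least $\delta$ holes for each $j$. Given $n=(n_1,\dots,n_r)$ as in~\eqref{grid}, fill the $n_j$ leftmost holes created for $j$ with $\beta_j$, and the others with $\alpha_j$. Call the resulting tree $t_n$, and let $y=\Psi(t_0)$. Then $\Psi(t_n)=y+\sum_jn_je_j$.

The trees $t$ and $t_0$ agree on $J$. In both, all other nodes have symbols reachable from frequent symbols, so their offsets lie in $W_i=W$. By~\eqref{telescope}, $y\in x+W$.

Finally, we count the vectors of the nodes of $t_n$ with a given symbol $X$. The nodes in $J$ contribute at most $D+k$. For each $j$, the nodes in copies of $\alpha_j$ and $\beta_j$ contribute at most four. Any other node is the root of a copy of some $\mu_j(X)$. Its holes are all filled with $\alpha_j$, or all with $\beta_j$, or it lies above both the $n_j$-th and the $(n_j+1)$-st hole for $j$. The last case applies to at most one node labeled $X$. This gives at most three more vectors for each $j$. The width of $t_n$ is thus at most $D+8k=m$, which proves~\eqref{grid}.
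\end{proof}

\subsection{Computing closures of multi-affine systems}
It remains to prove Proposition~\ref{multi}. Call a set $\cC\subseteq\Q^{n\times n}$ \emph{saturated} if $M(F)\subseteq\cC$ for every finite $F\subseteq\cC$. In particular, $\cC$ is a monoid. It need not be of the form $M(F)$. We show that nevertheless, a single $M(F)$ can replace some part of every long product.

\begin{lemma}\label{groups}
Let $\cC$ be saturated, and let $U$ be a subspace with $\im c=cU=U$ for some $c\in\cC$. Then $\Gamma_U=\{z|_U\mid z\in\cC,\ zU=U\}$ is a group. Moreover, there is a finite $F_U\subseteq\cC$ such that every element of $\Gamma_U$ is the restriction of a matrix in $M(F_U)$.
\end{lemma}
\begin{proof}
We have $\Q^n=U\oplus\ker c$. Let $\pi$ be the projection onto $U$ along $\ker c$. Restriction identifies the algebra $E=\pi\Q^{n\times n}\pi$ with $\mathrm{End}(U)$.

Let $z\in\cC\cap E$ be invertible in $E$, and let $Y\subseteq\cC\cap E$ be the closure of $\{z,z^2,\dots\}$. Multiplication by $z$ is a linear automorphism of $E$. The descending chain of closed sets $Y\supseteq zY\supseteq\cdots$ is eventually constant, so $zY=Y$. Hence $Y$ contains $\pi$ and the inverse of $z$ in $E$. The case $z=c$ shows $\pi\in\cC$. Any $z\in\cC$ with $zU=U$ has the same restriction as $z\pi\in\cC\cap E$. So $\Gamma_U$ is a group, identified with a subset of $\cC\cap E$.

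It now suffices to show that every group $\Gamma$ of invertible rational matrices has a finitely generated Zariski dense subgroup. We use standard facts on algebraic groups~\cite[\S1, \S6]{Borel}. Take a finitely generated $\Gamma_0\le\Gamma$ whose closure has maximal dimension, and let $\mathbf K$ be the identity component of this closure. Then $\mathbf K$ is also the identity component for every finitely generated group between $\Gamma_0$ and $\Gamma$. So $\mathbf K$ is normal in the closure $\mathbf H$ of $\Gamma$, and the image of $\Gamma$ in $\mathbf H/\mathbf K$ is locally finite. This quotient is a linear algebraic group defined over $\Q$, so the image embeds in some $\mathrm{GL}_d(\Q)$. By Minkowski's theorem, the finite subgroups of $\mathrm{GL}_d(\Q)$ have bounded order. The image is therefore finite. Adding preimages of its elements to $\Gamma_0$ yields a dense subgroup.
\end{proof}

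\begin{lemma}\label{bridge}
Let $\cC$ be saturated. There are a finite $F\subseteq\cC$ and a number $h$ such that for all $c_1,\dots,c_h\in\cC$, there are $i\le j$ and $z\in M(F)$ with
\[ c_1\cdots c_h=c_1\cdots c_{i-1}\,z\,c_{j+1}\cdots c_h. \]
\end{lemma}
\begin{proof}
For each $\rho\le n$, choose finitely many matrices of rank $\rho$ in $\cC$ whose $\rho$-th exterior powers span those of all matrices of rank $\rho$ in $\cC$. Let $R$ be the set of all chosen matrices. The $\rho$-th exterior power is multiplicative, and it is nonzero exactly on matrices of rank at least $\rho$. This gives an exchange property:
\begin{quote}
$(*)$ If $c\in\cC$ and $\rk(ycy')=\rk c=\rho$ for matrices $y,y'$, then some $r\in R$ satisfies $\rk(yry')=\rk r=\rho$.
\end{quote}
Let $F$ consist of $R$ and the sets $F_U$, for those $U=\im u$ with $u\in R$ to which Lemma~\ref{groups} applies. Let $\ell=4|R|+3$ and $h=\ell^{n+1}$.

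Divide $c_1,\dots,c_h$ into $\ell$ blocks of equal length. If the product of some block has larger rank than the whole product, continue within that block. This can happen at most $n$ times. So we find $\ell$ consecutive nonempty blocks whose products $d_1,\dots,d_\ell$ all have the same rank $\rho$ as $d_1\cdots d_\ell$.

By $(*)$, for each $p=2,6,\dots,4|R|+2$ there is a $u_p\in R$ of rank $\rho$ with $\rk(d_{p-1}u_pd_{p+1})=\rho$. Two of them coincide, say $u=u_p=u_q$ with $q\ge p+4$. Put
\[ a=d_{p+1},\qquad x=d_{p+2}\cdots d_{q-2},\qquad b=d_{q-1}. \]
It suffices to find $z\in M(F)$ with $azb=axb$.

The matrix $u$ is injective on $\im a$, and $\im(bu)=\im b$. Hence $\rk(uaxbu)=\rho$. Applying $(*)$ to the factors $xb$ and $ax$ gives $r,r'\in R$ with $\rk(uaru)=\rk(ur'bu)=\rho$. Let $U=\im u$. Lemma~\ref{groups} applies to $U$ with $c=uaxb$, and the restrictions
\[ \gamma=(uaxb)|_U,\qquad\alpha=(uar)|_U,\qquad\beta=(ur'b)|_U \]
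lie in $\Gamma_U$. Choose $w\in M(F)$ with $w|_U=\alpha^{-1}\gamma\beta^{-1}$, and let $z=rwur'\in M(F)$. Then $(uazb)|_U=\gamma$, that is, $uazbu=uaxbu$. Since $u$ is injective on $\im a$ and $\im(bu)=\im b$, we conclude $azb=axb$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{multi}]
We first remove the sorts. Let $\Q^n=\bigoplus_s\Q^{1+n_s}$, and represent a vector $x$ of sort $s$ by $(1,x)$ in the summand of $s$. Each rule extends to a multilinear map on the corresponding summands. Composing with the projections onto these summands yields a multilinear \emph{operation} on $\Q^n$. Let $\cV$ be the least set closed under the operations, including the constants. It consists of the representations of all values, and possibly $0$. The values of different sorts lie in disjoint affine subspaces that avoid $0$. So it suffices to compute $Z=\overline{\cV}$. Note that $Z$ is closed under the operations, as they are polynomial maps.

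Let $\cV^+\subseteq\Q^n$ and $\cC\subseteq\Q^{n\times n}$ be the least sets such that
\begin{enumerate}
\item $\cV^+$ is closed under the operations and under the matrices in $\cC$,
\item $\cC$ contains each linear map obtained from an operation by fixing all arguments but one to elements of $\cV^+$, and
\item $\cC$ is saturated.
\end{enumerate}
Each of these conditions derives an element from finitely many others, and membership in $M(F)$ is decidable by Theorem~\ref{hopw}. So $\cC$ is recursively enumerable. The conditions also hold for $Z$ and the closed monoid $\{c\mid cZ\subseteq Z\}$. Hence $\cV\subseteq\cV^+\subseteq Z$.

For a finite $F\subseteq\cC$, an \emph{$F$-term} is a term over the operations in which a matrix from $M(F)$ is applied to the result of each node. Its value lies in $\cV^+$. Let $Y_{F,i}$ be the set of values of $F$-terms with at most $i$ nodes on each path. This is a finite union of polynomial images of Cartesian powers of $M(F)$, so its closure is computable.

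The algorithm enumerates the pairs $(F,i)$ until $\overline{Y_{F,i}}$ is closed under all operations, and then outputs this set. The output contains $\cV$ and is contained in $Z$, so it equals $Z$.

For termination, take $F$ and $h$ from Lemma~\ref{bridge}. Let $v\in\cV$, and take an $F$-term with value $v$ and as few nodes as possible. Suppose it has a path of $h+1$ nodes starting at the root. Then $v=c_1\cdots c_hv'$, where $v'$ is the value of the subterm at the last node, and $c_i\in\cC$ is the map computed by the $i$-th node and its matrix when the arguments off the path are fixed. By Lemma~\ref{bridge}, some $c_i\cdots c_j$ can be replaced by a matrix $z\in M(F)$. Delete nodes $i,\dots,j$ together with their subterms off the path, and multiply the matrix of node $j+1$ on the left by $z$. This is a smaller $F$-term with value $v$, a contradiction. So $\cV\subseteq Y_{F,h+1}$, and the pair $(F,h+1)$ passes the test.
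\end{proof}

\section{The decidable counting properties}\label{sec:dichotomy}
Call $K\subseteq\N^k$ \emph{equational} if it is a finite union of sets $R\cap A$, where $R$ is recognizable and $A\subseteq\Q^k$ is an affine subspace. We say that $K$ \emph{encodes comparison} if there is an $\N$-affine map $h\colon\N^2\to\N^k$ such that $h^{-1}(K)$ is $\{(x,y)\mid x<y\}$ or $\{(x,y)\mid x\ne y\}$.

\begin{proposition}\label{structure}
For a semilinear set $K\subseteq\N^k$, the following are equivalent:
\begin{enumerate}
\item $K$ is equational.
\item $K$ is a finite union of slices.
\item $K$ does not encode comparison.
\end{enumerate}
\end{proposition}

Again, we begin with the application.

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Given $K$, search in parallel for an equational description and for a map $h$ as above. Each candidate can be checked in Presburger arithmetic. By Proposition~\ref{structure}, exactly one search succeeds, and this decides whether $K$ is a finite union of slices.

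Suppose $K=\bigcup_{j\in[n]}R_j\cap A_j$. Each $A_j$ is the set of rational zeros of a single polynomial $q_j$, a sum of squares. For $J\subseteq[n]$, let $R_J$ be the recognizable set of vectors that lie in $R_j$ exactly for $j\in J$. Then $\Psi(L)\subseteq K$ if and only if, for each $J$, the polynomial $\prod_{j\in J}q_j$ vanishes on the Parikh image of $L\cap\Psi^{-1}(R_J)$. These languages are effectively indexed~\cite{Aho}, so Theorem~\ref{check} applies. Note that this algorithm is uniform in $K$.

Now suppose $K$ encodes comparison via $h$. It is undecidable whether a polynomial $q\in\Z[z_1,\dots,z_r]$ has a zero in $\N^r$~\cite{Mat}. Write $q^2=q_2-q_1$, where $q_1$ and $q_2$ have coefficients in $\N$. Then $q$ has no zero if and only if $K$ includes
\[ \{h(q_1(z),q_2(z))\mid z\in\N^r\}. \]
This is the image of $\N^r$ under a polynomial map with coefficients in $\N$. Every such image is the Parikh image of an indexed language, by the following standard construction.

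The grammar first pushes $\bot$ and then any word over $f_1,\dots,f_r$. Let $z$ be the vector of letter counts of this word. For each terminal $a$ and each monomial $\mu$ up to the relevant degree, a nonterminal $A_{a,\mu}$ derives exactly $a^{\mu(z)}$. On popping $f_i$, it is replaced by the nonterminals $A_{a,\mu'}$ for the monomials $\mu'$ of $\mu(z_1,\dots,z_i+1,\dots,z_r)$, with multiplicity. On popping $\bot$, it yields $a$ if $\mu=1$, and $\varepsilon$ otherwise. A suitable product of these nonterminals evaluates the polynomial map.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}]
$(1)\Rightarrow(2)$. Products of sets $a+b\N$ are slices, and so are their intersections with affine subspaces.

$(2)\Rightarrow(3)$. There are arbitrarily large finite sets of positive integers in which the difference of any two members divides both. Indeed, from such a set $\{a_1,\dots,a_n\}$ we obtain $\{c,c+a_1,\dots,c+a_n\}$ with $c=a_1\cdots a_n$.

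Suppose $K$ is a union of $n$ slices and encodes comparison via $h$. Take a set as above with $n+1$ members, and let $y$ be its maximum. There are members $a>a'$ such that $u=h(y-a,y)$ and $u+v=h(y-a',y)$ lie in the same slice. As $v\ge0$, this slice contains $u+jv$ for all $j\in\N$. For $j=a/(a-a')$ we obtain $h(y,y)\in K$, a contradiction.

$(3)\Rightarrow(1)$. We use induction on $k$, the case $k=0$ being trivial. Property (3) passes to preimages under $\N$-affine maps. Property (1) passes to images under the maps $x\mapsto b+nx$ with $n\ge1$, and under insertion of a constant coordinate. Treating each residue class modulo a suitable $n$ separately, we may thus assume that $K$ is defined without congruences. Membership in $K$ then depends only on the signs, in $\{-,0,+\}$, of finitely many affine forms $\lambda$ with integer coefficients. We write $\lambda'$ for the linear part of $\lambda$.

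By induction, the intersection of $K$ with each hyperplane $x_i=j$ is equational. So it suffices to find a $t$ for which $K\cap\N_{\ge t}^k$ is equational. Call a linear set \emph{full} if the sum of its periods is positive in every coordinate. A linear set that is not full misses $\N_{\ge t}^k$ for large $t$. It is therefore enough to prove the following claim.
\begin{quote}
If $K$ includes a full linear set with base $b$ and set of periods $P$, and $A=b+\mathrm{span}(P)$, then $A\cap\N_{\ge t}^k\subseteq K$ for some $t$.
\end{quote}

Suppose not. Then the semilinear set $(A\cap\N^k)\setminus K$ includes a full linear set. In particular, it includes a ray $c+\N p$, where $p\in\mathrm{span}(P)$ is positive in every coordinate. Choose a combination $q$ of $P$ with positive integer coefficients such that $\lambda'(q)\ne0$ for every $\lambda$ that is not constant on $A$. Then $q$ is also positive in every coordinate.

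For rational $\theta\in[0,1]$, let $r_\theta=(1-\theta)p+\theta q$. Let $\sigma(\theta)$ be the vector of signs of the forms at $c+nr_\theta$ for large $n$. Its entry for $\lambda$ is the sign of $\lambda'(r_\theta)$ if this is nonzero, and the sign of $\lambda(c)$ otherwise. Some points of $\N^k$ have these signs. Call $\theta$ \emph{good} if they belong to $K$, and \emph{bad} otherwise.

The value $0$ is bad. Near $1$, the vector $\sigma(\theta)$ is constant and equals the sign vector of $b+nq\in K$ for large $n$, so these values are good. Moreover, $\sigma$ is piecewise constant with finitely many rational breakpoints. Hence the supremum $\tau$ of the bad values is rational and less than $1$. Let $r\in\N^k$ be a positive multiple of $r_\tau$, and define
\[ h(x,y)=c+n(1+x+y)\,r+s(y-x)\,q. \]
Here we first choose an integer $s$ larger than all $|\lambda(c)|$. Then we choose $n$ so large that $h$ is $\N$-affine and that $\lambda(h(x,y))$ has the sign of $\lambda'(r)$ whenever $\lambda'(r)\ne0$.

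If $\lambda'(r)=0$, then $\lambda(h(x,y))$ has the sign of $(y-x)\lambda'(q)$ if this is nonzero, and the sign of $\lambda(c)$ otherwise. In this case we also have $\lambda'(r_{\tau+\epsilon})=\epsilon\lambda'(q)/(1-\tau)$. So for small $\epsilon>0$, the sign vector of $h(x,y)$ is $\sigma(\tau+\epsilon)$ for $x<y$, and $\sigma(\tau)$ for $x=y$. For $x>y$ it is constant, and equal to $\sigma(\tau-\epsilon)$ if $\tau>0$.

Now $\tau+\epsilon$ is good. If $\tau$ is bad, then $h^{-1}(K)$ is the relation $<$ or $\ne$. If $\tau$ is good, then $\tau>0$ and $\tau-\epsilon$ is bad, so $h^{-1}(K)$ is $\le$. Replacing $h(x,y)$ by $h(x+1,y)$ turns this into $<$. In each case $K$ encodes comparison, contrary to (3).
\end{proof}

\section{Word equations with counting constraints}\label{sec:wordeq}
A \emph{word equation} is a pair of words over letters $\Sigma$ and variables $X_1,\dots,X_n$. A \emph{rational constraint} restricts a variable to a regular language. A \emph{solution} of a system of such equations and constraints is an assignment $\sigma$ of words in $\Sigma^*$ to the variables that satisfies all of them. We encode it as $\sigma(X_1)\#\cdots\#\sigma(X_n)$. We use two known results.

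\begin{theorem}[Ciobanu, Diekert, Elder~\cite{CDE}]\label{cde}
The encodings of the solutions of a system of word equations with rational constraints form, effectively, an EDT0L language and hence an indexed language.
\end{theorem}

\begin{theorem}[\cite{Len}]\label{len}
Satisfiability of finite conjunctions of word equations and length equalities is undecidable over a binary alphabet.
\end{theorem}

\paragraph{Counting functions.}
As in~\cite{CZ}, a \emph{counting function} $f$ maps words to $\Z^d$ and is computed by a finite automaton that adds up vectors along its run. Examples are lengths and letter counts of variables. We can turn the automaton into a transducer that writes one letter for each increment of a coordinate and another for each decrement. Indexed languages are effectively closed under rational transductions. So for indexed $L$, the set $f(L)$ is a linear image of the Parikh image of an indexed language. Theorems~\ref{main} and~\ref{cde} now give:

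\begin{corollary}\label{counting}
Given a system of word equations with rational constraints and a counting function $f$, one can compute the Zariski closure of the set of values of $f$ on solutions. In particular, given polynomials $q_1,\dots,q_r$, one can decide whether some solution $\sigma$ satisfies $q_i(f(\sigma))\ne0$ for all $i$.
\end{corollary}

For the second statement, test whether $q_1\cdots q_r$ vanishes on the closure.

\begin{proof}[Proof of Theorem~\ref{wordeq}]
Suppose $\N^k\setminus C$ is a finite union of slices, and consider an instance with $n$ variables. Let $K\subseteq\N^n$ be the set of length vectors that violate at least one $C$-constraint. It is a finite union of $\N$-affine preimages of $\N^k\setminus C$, and hence a finite union of slices. By Theorem~\ref{cde} and a rational transduction, the length vectors of the solutions to the equations and rational constraints form the Parikh image of an indexed language $L$. The instance is unsatisfiable if and only if $\Psi(L)\subseteq K$. The algorithm in the proof of Theorem~\ref{dichotomy} decides this.

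Otherwise, by Proposition~\ref{structure}, there is an $\N$-affine map $h(x,y)=b+xp+yq$ such that $h^{-1}(C)$ is the relation $\ge$ or $=$. Given variables $X,Y$ and a letter $a$, introduce fresh variables $Z_1,\dots,Z_k$ with the equations $Z_i=a^{b_i}X^{p_i}Y^{q_i}$. The constraint $(|Z_1|,\dots,|Z_k|)\in C$ then says $|X|\ge|Y|$ or $|X|=|Y|$, respectively. Repeating this with $X$ and $Y$ exchanged expresses $|X|=|Y|$. Undecidability follows from Theorem~\ref{len}.
\end{proof}

\section{Conclusion}
The polynomial invariants of the Parikh image of an indexed language are computable, and among semilinear properties, precisely the finite unions of slices can be verified. Several questions remain.

First, we have no complexity bound for Theorem~\ref{main}. Both the width in Proposition~\ref{dense} and the set $F$ in Lemma~\ref{bridge} are found by search. We also do not know whether the bound in Theorem~\ref{check} is optimal, and we have not determined the complexity of slice closures, which is asked for in~\cite{CZ}.

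Second, Parikh images are images in a commutative group of unipotent matrices, whereas for arbitrary matrices the closure is not computable~\cite{ANSW}. Does Theorem~\ref{main} extend to all unipotent groups, and thus to counting scattered subwords?

Finally, Theorem~\ref{dichotomy} concerns properties that ignore the order of letters. Is there a similar classification for deterministic context-free properties?

\end{document}
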